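\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dif}{\mathop{}\!\mathrm{d}}
\newcommand{\trel}{t_{\mathrm{rel}}}

\title{Event chains without critical slowing down}
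\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the relaxation time of event-chain Monte Carlo for uniformly convex gradient fields on finite graphs. The process is a second-order lift of an overdamped Langevin diffusion in which one coordinate moves at a time and the velocity is never resampled. Suppose that the graph has $n$ vertices and resistance diameter of order $R$, and that the active site makes additional nearest-neighbour hops at rate $\gamma$. Then the $L^2$-relaxation time lies between $c\,n\sqrt R$ and $C\,n(1+\gamma+R/\gamma)$. For bounded degrees the two bounds agree at $\gamma=\sqrt R$. On a box in $\mathbb Z^d$ with $d\ge3$, a bounded number of local updates per site therefore suffices, whatever the size of the box, whereas kinetic Langevin dynamics needs a time at least proportional to the side length. For the canonical algorithm, $\gamma=0$, we prove the same absence of critical slowing down for the autocorrelation times of polynomial observables of the free field. We also show that on the open chain its relaxation time has order $n^{3/2}$, so that the true self-repelling walk is an optimal lift.
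\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setting and main goal}
We study the relaxation to equilibrium of the linear kinetic equation
\begin{equation}\label{eq:main}
\partial_t f_i=(\cL f)_i:=\partial_i f_i+\sum_{j\sim i}\bigl(\gamma+W'(\phi_i-\phi_j)_+\bigr)(f_j-f_i)
\end{equation}
on a finite connected graph $(\cV,\cE)$ with $n\ge2$ vertices. The position $\phi\in\cX=\R^{\cV}/\R$ is a height profile modulo constants, and the velocity is a vertex $i\in\cV$. We write $f_i=f(t,\phi,i)$ and $\partial_i=\partial/\partial\phi_i$. The function $W$ is an even interaction potential, and $\gamma\ge0$.

The operator $\cL$ generates the \emph{event chain} $Z_t=(\phi_t,I_t)$. The height of the active site $I_t=i$ rises at unit speed, all other heights stay fixed, and the activity passes to a neighbour $j$ at rate $\gamma+W'(\phi_i-\phi_j)_+$. We call the chain \emph{canonical} if $\gamma=0$. For every $\gamma$ it preserves
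\[
\hat\mu=\mu\otimes\mathrm{Unif}(\cV),\qquad \mu(\dif\phi)\propto e^{-U(\phi)}\dif\phi,\qquad U(\phi)=\sum_{\{i,j\}\in\cE}W(\phi_i-\phi_j).
\]
Thus $\mu$ is the Ginzburg--Landau gradient field, and it is the Gaussian free field when $W(r)=r^2/2$.

Let $P_t=e^{t\cL}$, and let $L^2_0(\hat\mu)$ be the space of square-integrable functions with mean zero. Our goal is to find the order of
\[
\trel=\inf\bigl\{t\ge0:\ \|P_tf\|_{L^2(\hat\mu)}\le e^{-1}\|f\|_{L^2(\hat\mu)}\text{ for all }f\in L^2_0(\hat\mu)\bigr\}.
\]
The natural unit of time is $n$, which we call a \emph{sweep}. During a sweep the mean height rises by one. If the degrees are bounded, a sweep in equilibrium contains $O((1+\gamma)n)$ jumps on average, and each involves only the neighbours of the active site. A sampler on a box of side $L$ has \emph{dynamical exponent} $z$ if it relaxes in $L^z$ sweeps, and it suffers \emph{critical slowing down} if $z>0$.

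\subsection{From non-reversible lifts to event chains}
The variational approach to hypocoercivity of \cite{AAMN}, sharpened in \cite{CLW,LW}, shows that Langevin dynamics in a convex potential converges at rate $\sqrt{\mathrm P_x}$. Here $\mathrm P_x$ is the spectral gap of the overdamped diffusion. Eberle and L\"orler \cite{EL1} proved that no second-order lift of that diffusion relaxes faster, and Brigati, L\"orler and Wang \cite{BLW} combined the two theories into a single framework; see also \cite{EGHLM}. For a gradient field on a box one has $\mathrm P_x\asymp L^{-2}$. Passing to Langevin dynamics or randomised Hamiltonian Monte Carlo, which move all $n$ coordinates at once, thus lowers the exponent from $z=2$ to $z=1$ and no further.

\smallskip
Event chains were introduced in computational physics \cite{BKW,PdW,MKK}, and simulations indicate that they do better. Lei and Krauth \cite{LK} found $z=0$ for spin waves, that is, for the harmonic model. Lei, Krauth and Maggs \cite{LKM} found $z=1/2$ in one dimension; see also \cite{Kr}. Proofs have been missing, because the upper bounds of \cite{DMS,BLW} rest on microscopic coercivity, that is, on a spectral gap for the dynamics of the velocity. The velocity in \eqref{eq:main} moves by nearest-neighbour steps, so for $\gamma$ of order one this gap is only $L^{-2}$.

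\smallskip
Up to its initial value, $\phi_t$ is the local time of $I_t$. The active site is therefore a true self-repelling walk in the sense of \cite{APP}, as Maggs \cite{Mag} observed. On the infinite lattice, the displacement of such walks has been studied through Ray--Knight theorems in one dimension \cite{To,TV} and through resolvent methods \cite{TTV,HTV}. The closest work on relaxation is that of Eberle and L\"orler \cite{EL2}, who treat the harmonic ring. They identify the event chain as a second-order lift, deduce $\trel\gtrsim n^{3/2}$, and prove an upper bound of order $n^2$ for a modified dynamics. L\"orler \cite{Lo} bounds the relaxation time of self-repelling diffusions whose interaction has finitely many modes. We know of no earlier proof of an exponent $z<1$ for an event chain.

\subsection{Assumptions and discussion}
The following hypothesis is in force throughout.

\begin{assumption}\label{ass:W}
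The potential $W\in C^\infty(\R)$ is even, $W(0)=0$, and for some $\Lambda\ge1$ we have $1\le W''\le\Lambda$ and $|W'''|\le\Lambda$.
\end{assumption}

Let $\Delta\ge0$ be the graph Laplacian, $\lambda_1$ its spectral gap and $\Delta^+$ its pseudo-inverse. The geometry enters our bounds through
\[
R=\max_{i\in\cV}\Delta^+_{ii}.
\]
The largest effective resistance between two vertices lies between $R$ and $4R$. In particular, $R\ge1/(4\mathsf d)$ if all degrees are at most $\mathsf d$.

\begin{remark}[The lift structure]\label{rem:lift}
Let $\Pi$ denote the average over $i\in\cV$. For a function $h$ of $\phi$ alone we have $(\cL h)_i=\partial_ih$ and $\sum_i\partial_ih=0$. Hence
\[
\Pi\cL\Pi=0,\qquad (\cL\Pi)^*(\cL\Pi)=\frac1n\sum_i\partial_i^*\partial_i .
\]
In the language of \cite{BLW}, the event chain is a second-order lift of the overdamped Langevin diffusion slowed down by a factor of order $n$, whose gap is $\mathrm P_x\asymp\lambda_1/n$. By \cite{EL1}, $\trel\gtrsim\sqrt{n/\lambda_1}$. A lift is called \emph{optimal} when this order is attained.
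\end{remark}

\subsection{Main results}
Our first theorem holds on every graph.

\begin{theorem}\label{thm:general}
There is a constant $C$, depending only on $\Lambda$, such that for all $\gamma>0$,
\begin{equation}\label{eq:general}
\frac{3}{10}\,n\sqrt{R/\Lambda}\ \le\ \trel\ \le\ C\,n\Bigl(1+\gamma+\frac R\gamma\Bigr).
\end{equation}
The lower bound also holds for $\gamma=0$. In particular, on graphs of bounded degree the choice $\gamma=\sqrt R$ gives $\trel\asymp n\sqrt R$, and no other choice gives a smaller order.
\end{theorem}

The upper bound contains the resistance $R$ where microscopic coercivity would give $1/\lambda_1$. On a three-dimensional box these have orders $1$ and $L^2$, respectively.

The other two theorems concern the canonical chain, whose jump rates across an edge both vanish when the two heights agree. For a function $h$ on $\cX$ we write $|Dh|^2=\sum_{i,j}\Delta^+_{ij}\,\partial_ih\,\partial_jh$.

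\begin{theorem}\label{thm:canonical}
Let $W(r)=r^2/2$ and $\gamma=0$, and suppose that all degrees are at most $\mathsf d$. There is a constant $C$, depending only on $\mathsf d$, such that the stationary chain satisfies
\[
\Ex\Bigl(\frac1T\int_0^Th(\phi_t)\dif t\Bigr)^2\le C\,\frac{nR}{T}\,\|h\|_{L^2(\mu)}\|Dh\|_{L^2(\mu)}
\]
for all $T>0$ and all real $h\in H^1(\mu)$ with mean zero.
\end{theorem}

A centred polynomial of degree $k$ satisfies $\|Dh\|_{L^2(\mu)}\le\sqrt k\,\|h\|_{L^2(\mu)}$. Its integrated autocorrelation time is therefore $O(\sqrt k\,R)$ sweeps. This covers the energy and the structure factor, which are the quantities usually measured in simulations.

\begin{theorem}\label{thm:chain}
Let the graph be the open chain $\{1,\dots,n\}$, and let $\gamma=0$. Then
\[
c\,n^{3/2}\le\trel\le C\,n^{3/2},
\]
with positive constants depending only on $W$. Thus the canonical event chain is an optimal lift.
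\end{theorem}

\subsection{Examples}
Consider the box $\{1,\dots,L\}^d$ or the torus $(\mathbb Z/L\mathbb Z)^d$, so that $n=L^d$. The normalised trigonometric eigenfunctions of $\Delta$ are bounded by $2^{d/2}n^{-1/2}$. Hence $R\asymp n^{-1}\operatorname{tr}\Delta^+$, which has order $L$ for $d=1$, order $\log L$ for $d=2$, and order $1$ for $d\ge3$.

\begin{enumerate}[(i)]
\item \emph{Dimension $d\ge3$.} For any fixed $\gamma>0$, Theorem~\ref{thm:general} gives $\trel\asymp n$. The chain relaxes in a bounded number of sweeps, so $z=0$, for harmonic and anharmonic potentials alike. By Theorem~\ref{thm:canonical}, polynomial observables of the free field decorrelate in a bounded number of sweeps also when $\gamma=0$. The same statements hold on bounded-degree expanders.

\item \emph{Dimension two.} For fixed $\gamma>0$ the relaxation time is at least of order $\sqrt{\log L}$ and at most of order $\log L$ sweeps, so again $z=0$. For $\gamma=\sqrt{\log L}$ we get $\trel\asymp L^2\sqrt{\log L}$.

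\item \emph{Dimension one.} On the ring, $\gamma=\sqrt n$ gives $\trel\asymp n^{3/2}$. This is an optimal lift and matches the lower bound of \cite{EL2}, but it makes $n^2$ jumps per relaxation time. On the open chain, Theorem~\ref{thm:chain} attains the same relaxation time with only $n^{3/2}$ jumps and no tuning. This is the exponent $z=1/2$.
\end{enumerate}

\begin{remark}[What remains open]
When $R$ is large and $\gamma$ is fixed, the two sides of \eqref{eq:general} differ by a factor $\sqrt R$. We close this gap only for the canonical open chain. For $\gamma=0$ on other graphs, including the ring, we bound autocorrelation times but not $\trel$.
\end{remark}

Section~\ref{sec:general} proves an averaging lemma and the upper bound of Theorem~\ref{thm:general}. Sections~\ref{sec:canonical} and~\ref{sec:chain} treat the canonical chain for the free field and on the open chain. The lower bounds are proved in Section~\ref{sec:lower}.

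\section{The general convergence proof}\label{sec:general}

In this section $C$ denotes constants that depend only on $\Lambda$.

\subsection*{Notation and standard facts}
Orient each edge as $e=(e^-,e^+)$. For $b\in\R^\cV$, and likewise for $f=(f_i)$, put
\[
\nabla_eb=b_{e^+}-b_{e^-},\qquad \bar b_e=\tfrac12(b_{e^+}+b_{e^-}),\qquad \Pi b=\frac1n\sum_ib_i .
\]
The map $\phi\mapsto\eta=\nabla\phi$ identifies $\cX$ with a subspace $\cG$ of the Euclidean space $\R^\cE$. Let $D$ be the gradient on $\cG$, let $D^*$ be its adjoint in $L^2(\mu)$, and put $\cN=D^*D$. Then $\partial_i=\nabla\one_i\cdot D$, where $\one_i$ is the indicator of $i$, and $\mathrm{Id}\le D^2U\le\Lambda\,\mathrm{Id}$.

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\hat\mu)$, which contains $L^2(\mu)$. Vectors and matrices carry the Euclidean and Hilbert--Schmidt norms $|\cdot|$. For example, $\|\nabla f\|^2=\sum_e\int|\nabla_ef|^2\dif\mu$. The Poincar\'e inequality and Bochner's formula \cite{BGL} give
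\begin{align}
\|\psi\|\le\|D\psi\|,\qquad \|D\psi\|^2+\|D^2\psi\|^2\le\|h\|^2&\qquad\text{for }h\in L^2_0(\mu),\ \psi=\cN^{-1}h,\label{eq:bochner}\\
\|D^*Y\|^2\le\|DY\|^2+\Lambda\|Y\|^2&\qquad\text{for }Y\in H^1(\mu;\cG).\label{eq:div}
\end{align}
The vectors $\theta_i=\nabla\Delta^+\one_i\in\cG$ satisfy
\begin{equation}\label{eq:theta}
\theta_i\cdot\nabla b=b_i-\Pi b,\qquad|\theta_i|^2=\Delta^+_{ii}\le R,
\end{equation}
and consequently
\begin{equation}\label{eq:micro}
\|f-\Pi f\|^2\le R\,\|\nabla f\|^2 .
\end{equation}

Let $\cC$ be the space of Lipschitz functions on $\cX\times\cV$ that are constant outside a compact set. The process moves at finite speed and has locally Lipschitz rates. An expansion in the number of jumps therefore shows that $P_t$ preserves $\cC$, so $\cC$ is a core for $\cL$. Integration by parts shows that $\cL^*$ is the conjugate of $\cL$ by $\phi\mapsto-\phi$. Hence, for the stationary process,
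\begin{equation}\label{eq:reversal}
(-\phi_{t-s},I_{t-s})_{0\le s\le t}\quad\text{has the same law as}\quad(\phi_s,I_s)_{0\le s\le t}.
\end{equation}
With $s_e=2\gamma+|W'(\eta_e)|$, the dissipation of $f\in\cC$ is
\begin{equation}\label{eq:diss}
\cD(f):=\sum_e\int s_e|\nabla_ef|^2\dif\mu=-2n\operatorname{Re}\langle\cL f,f\rangle .
\end{equation}

As in \cite{EL3}, we pass from resolvent estimates to relaxation times by Wei's theorem \cite[Theorem 1.3]{Wei}. It states that an m-accretive operator $H$ on a Hilbert space, with $\|f\|\le\tau\|(H+\ii\omega)f\|$ for all $\omega\in\R$ and all $f$ in its domain, satisfies $\|e^{-tH}\|\le e^{\pi/2-t/\tau}$. Thus $\trel\le3\tau$ as soon as
\begin{equation}\label{eq:resolvent}
\|f\|\le\tau\|g\|\qquad\text{whenever }\omega\in\R,\quad f\in\cC\text{ has mean zero},\quad g=(\ii\omega-\cL)f .
\end{equation}
Here $f$ is complex-valued.

\subsection*{Creation and annihilation operators}
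In the Gaussian case, the antisymmetric part of $\cL$ is usually split into creation and annihilation operators \cite{TTV,HTV}. We construct a substitute for general $W$ from the Helffer--Sj\"ostrand representation \cite{HS}.

\begin{lemma}\label{lem:stein}
There is a $C^1$ family of linear maps $\cK(\eta)\colon\R^\cE\to\cG$, equal to the identity on $\cG$, such that for every fixed $a\in\R^\cE$,
\[
D^*(\cK a)=\sum_ea_eW'(\eta_e),\qquad|\cK a|\le\Lambda|a|,\qquad|D(\cK a)|\le\Lambda^2|a| .
\]
\end{lemma}

\begin{proof}
The function $F_a=\sum_ea_eW'(\eta_e)$ is odd, so it has mean zero. Define $\cK a=D\cN^{-1}F_a$. If $a\in\cG$, then $F_a=\cN(a\cdot\eta)$, and hence $\cK a=a$. It remains to prove the two bounds.

We have $|DF_a|\le\Lambda|a|$. The matrices $D^2F_a$ and $D^3U[p]$, for $p\in\cG$, are the compressions to $\cG$ of the diagonal matrices with entries $a_eW'''(\eta_e)$ and $p_eW'''(\eta_e)$. Thus $|D^2F_a|\le\Lambda|a|$ and $|D^3U[p]|\le\Lambda|p|$.

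Let $Y_t$ be the diffusion with generator $-\cN$, and let $J_{s,t}$ be the Jacobian of its flow from time $s$ to time $t$. Since $D^2U\ge\mathrm{Id}$, the operator norm of $J_{s,t}$ is at most $e^{-(t-s)}$. Differentiating the flow gives
\begin{align*}
De^{-t\cN}F_a&=\Ex\bigl[J_{0,t}^\top DF_a(Y_t)\bigr],\\
D^2e^{-t\cN}F_a&=\Ex\Bigl[J_{0,t}^\top D^2F_a(Y_t)J_{0,t}-\int_0^tJ_{0,s}^\top D^3U(Y_s)\bigl[J_{s,t}^\top DF_a(Y_t)\bigr]J_{0,s}\dif s\Bigr].
\end{align*}
The first expression has norm at most $\Lambda e^{-t}|a|$. The second has norm at most
\[
\bigl(\Lambda e^{-2t}+\Lambda^2e^{-t}(1-e^{-t})\bigr)|a|\le\Lambda^2e^{-t}|a| .
\]
Integration over $t\in(0,\infty)$ completes the proof.
\end{proof}

By Lemma~\ref{lem:stein} and \eqref{eq:div}, every vector field $a\in H^1(\mu;\R^\cE)$ satisfies
\begin{equation}\label{eq:skorokhod}
\|D^*(\cK a)\|^2\le C\bigl(\|a\|^2+\|Da\|^2\bigr).
\end{equation}
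Define $B_eF=\cK\one_e\cdot DF$, with adjoint $B_e^*F=D^*(F\,\cK\one_e)$. The lemma gives
\begin{equation}\label{eq:B}
B_e+B_e^*=W'(\eta_e),\qquad\partial_i=\sum_e(\nabla_e\one_i)\,B_e .
\end{equation}
The first identity and \eqref{eq:skorokhod} imply
\begin{equation}\label{eq:weight}
\|W'(\eta_e)F\|\le C\bigl(\|F\|+\|DF\|\bigr).
\end{equation}

\subsection*{The averaging lemma}
The next lemma plays the role of \cite[Lemma 2.1]{BLW}. There, as in \cite{DMS}, the test function is built from the generator of the diffusion that is being lifted. We use instead the preconditioned operator $\cN$, which does not see the slow modes of $\Delta$. The graph then enters only through the vectors $\theta_i$.

\begin{lemma}\label{lem:avg}
Let $h\in L^2_0(\mu)$, $\psi=\cN^{-1}h$ and $w_i=\theta_i\cdot D\psi$. Then $\Pi w=0$ and $\|w\|\le\sqrt R\,\|D\psi\|$. Moreover, there is $A=(A_e)_{e\in\cE}$, linear in $h$ and with $\|A\|^2\le CR\|h\|^2$, such that for all $f\in\cC$,
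\begin{equation}\label{eq:avg}
|\langle f,h\rangle|\le n|\langle\cL f,w\rangle|+|\langle\nabla f,A\rangle|+C\sqrt{(1+\gamma)\cD(f)}\;\|h\| .
\end{equation}
\end{lemma}

\begin{proof}
We first compute $n\langle\cL f,w\rangle$ for an arbitrary $w$ with components in $H^1(\mu)$. By sesquilinearity we may take $f$ and $w$ real. The rate of a jump from $i$ to $j$ along the edge $e$ equals $\frac12s_e+\frac12W'(\phi_i-\phi_j)$. The jump part of $\sum_i(\cL f)_iw_i$ is therefore
\[
-\frac12\sum_es_e\,\nabla_ef\,\nabla_ew-\sum_eW'(\eta_e)\,\nabla_ef\;\bar w_e .
\]
By the second identity in \eqref{eq:B} and the discrete product rule, the transport part is
\[
\sum_i(\partial_if_i)w_i=\sum_e\bigl[(B_e\bar f_e)\,\nabla_ew+(B_e\nabla_ef)\,\bar w_e\bigr].
\]
We integrate and use $B_e^*-W'(\eta_e)=-B_e$ to obtain
\begin{equation}\label{eq:identity}
n\langle\cL f,w\rangle=\sum_e\Bigl[\langle\bar f_e,B_e^*\nabla_ew\rangle-\langle\nabla_ef,B_e\bar w_e\rangle-\tfrac12\langle s_e\nabla_ef,\nabla_ew\rangle\Bigr].
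\end{equation}

Now let $w$ be as in the statement, and write $\xi=D\psi$. By \eqref{eq:theta}, we have $\Pi w=0$, $\nabla w=\xi$ and $\|w\|\le\sqrt R\,\|\xi\|$. We treat the three terms of \eqref{eq:identity} in turn.

Since $\xi$ takes values in $\cG$, we have $\sum_eB_e^*\xi_e=D^*(\cK\xi)=D^*\xi=h$. Also, $\bar f_e=\Pi f+\sum_{e'}\bar\theta_e(e')\nabla_{e'}f$ by \eqref{eq:theta}, where $\bar\theta_e=\frac12(\theta_{e^+}+\theta_{e^-})$. Hence
\[
\sum_e\langle\bar f_e,B_e^*\xi_e\rangle=\langle f,h\rangle+\langle\nabla f,A'\rangle,\qquad A'_{e'}=D^*(\cK a^{e'}),\qquad a^{e'}=\bigl(\bar\theta_e(e')\,\xi_e\bigr)_{e\in\cE}.
\]
As $\sum_{e'}\bar\theta_e(e')^2\le R$ for each $e$, we have $\sum_{e'}|a^{e'}|^2\le R|\xi|^2$ and $\sum_{e'}|Da^{e'}|^2\le R|D\xi|^2$. So \eqref{eq:skorokhod} and \eqref{eq:bochner} give $\|A'\|^2\le CR\|h\|^2$.

The second term is $-\langle\nabla f,A''\rangle$, where $A''_e=B_e\bar w_e=\bar\theta_e\cdot D^2\psi\,\cK\one_e$. Pointwise,
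\[
|A''|^2\le R\sum_e|D^2\psi\,\cK\one_e|^2=R\,|D^2\psi\,\cK|^2\le R\Lambda^2|D^2\psi|^2 .
\]
Thus $\|A''\|^2\le CR\|h\|^2$, and we set $A=A'-A''$.

For the third term, \eqref{eq:weight} and \eqref{eq:bochner} give
\[
\sum_e\int s_e|\xi_e|^2\dif\mu\le2\gamma\|\xi\|^2+\sum_e\|\xi_e\|\,\|W'(\eta_e)\xi_e\|\le C(1+\gamma)\|h\|^2 .
\]
The Cauchy--Schwarz inequality now yields \eqref{eq:avg}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:general}]
Let $f$, $g$ and $\omega$ be as in \eqref{eq:resolvent}. By \eqref{eq:diss},
\begin{equation}\label{eq:energy}
2\gamma\|\nabla f\|^2\le\cD(f)\le2n\|f\|\,\|g\| .
\end{equation}
We apply Lemma~\ref{lem:avg} with $h=\Pi f$. Since $\cL f=\ii\omega f-g$ and $\Pi w=0$,
\begin{equation}\label{eq:source}
n|\langle\cL f,w\rangle|\le n\sqrt R\,\|g\|\,\|h\|+\sqrt R\,\|f-h\|\cdot n|\omega|\,\|D\psi\| .
\end{equation}
To bound the frequency, take all components of the test function in \eqref{eq:identity} equal to $\psi$. As $\cK\nabla f=\nabla f$, this gives $n\langle\cL f,\psi\rangle=-\langle\nabla f,D\psi\rangle$. Therefore
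\[
\ii\omega\,n\|D\psi\|^2=\ii\omega\,n\langle f,\psi\rangle=n\langle g,\psi\rangle-\langle\nabla f,D\psi\rangle ,
\]
and \eqref{eq:bochner} implies $n|\omega|\,\|D\psi\|\le n\|g\|+\|\nabla f\|$. We insert this in \eqref{eq:source} and use \eqref{eq:micro} to get
\[
n|\langle\cL f,w\rangle|\le2n\sqrt R\,\|f\|\,\|g\|+R\|\nabla f\|^2 .
\]
The left side of \eqref{eq:avg} is $\|h\|^2$. Young's inequality and \eqref{eq:micro} then give
\[
\|f\|^2=\|h\|^2+\|f-h\|^2\le C\Bigl(R\|\nabla f\|^2+(1+\gamma)\cD(f)+n\sqrt R\,\|f\|\,\|g\|\Bigr).
\]
By \eqref{eq:energy} and $\sqrt R\le\gamma+R/\gamma$, this proves \eqref{eq:resolvent} with $\tau=Cn(1+\gamma+R/\gamma)$.
\end{proof}

\section{Example: The canonical chain for the free field}\label{sec:canonical}

In this section $W(r)=r^2/2$ and $\gamma=0$, and constants depend only on the maximal degree $\mathsf d$. The dissipation no longer controls $\nabla_ef$ where $\eta_e$ is small. We recover this control by moving around a small rectangle in $\cX$. Write $e'\approx e$ if the two edges share a vertex, allowing $e'=e$, and put
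\[
m_e=1+\sum_{e'\approx e}|\eta_{e'}| .
\]

\begin{lemma}\label{lem:loop}
For every $f\in\cC$,
\[
\sum_e\int\frac{|\nabla_ef|^2}{m_e}\dif\mu\le C\bigl(\cD(f)+n\|\cL f\|^2\bigr).
\]
\end{lemma}

\begin{proof}
Fix $e$, with $e^+=i$ and $e^-=j$, and put
\[
\Gamma=\sum_{e'\approx e}|\eta_{e'}|\,|\nabla_{e'}f|^2+|(\cL f)_i|^2+|(\cL f)_j|^2 .
\]
It suffices to show that $\int m_e^{-1}|\nabla_ef|^2\dif\mu\le C\int\Gamma\dif\mu$. The formula for $\cL$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:sides}
|\partial_if_i|^2+|\partial_jf_j|^2\le Cm_e\Gamma .
\end{equation}
For $\delta\in\{1,\frac12,\frac14,\dots\}$, let $S_\delta=\{1\le\delta m_e<2,\ |\eta_e|\le\delta/2\}$. Outside the union of these sets we have $m_e^{-1}\le2|\eta_e|$, so that $m_e^{-1}|\nabla_ef|^2\le2\Gamma$.

For $\phi\in S_\delta$, consider the rectangle $\phi+a\one_i+b\one_j$ with $0\le a\le2\delta$ and $0\le b\le\delta$. On it, the density of $\mu$ varies by at most a factor $C$, and $C^{-1}\le\delta m_e\le C$. At the three corners other than $\phi$ we have $|\eta_e|\ge\delta/2$. We go around the boundary, following $f_i$ on the sides parallel to $\one_i$ and $f_j$ on the other two. With $(a,b)$ as coordinates, this gives
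\begin{align*}
\nabla_ef(0,0)={}&\nabla_ef(2\delta,0)-\nabla_ef(2\delta,\delta)+\nabla_ef(0,\delta)\\
&+\int_0^{2\delta}\bigl[\partial_if_i(a,\delta)-\partial_if_i(a,0)\bigr]\dif a+\int_0^\delta\bigl[\partial_jf_j(0,b)-\partial_jf_j(2\delta,b)\bigr]\dif b
\end{align*}
for almost every $\phi$. At the three corners, $\delta|\nabla_ef|^2\le2\Gamma$. On the sides we use \eqref{eq:sides}. We square the identity, multiply by $\delta$, integrate over $S_\delta$ and translate each term. The result is
\[
\int_{S_\delta}\frac{|\nabla_ef|^2}{m_e}\dif\mu\le C\int_{\{C^{-1}\le\delta m_e\le C\}}\Gamma\dif\mu .
\]
The sets on the right have bounded overlap, so we can sum over $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:canonical}]
Let $\kappa^2=\|h\|\,\|Dh\|$, so that $\kappa\ge\|h\|$. Take $w$ and $A=A'-A''$ from Lemma~\ref{lem:avg} and its proof. In the Gaussian case $\cK$ is the orthogonal projection onto $\cG$, and $\cN$ is the number operator. The map $h\mapsto A'$ preserves the degree of each Wiener chaos, and $h\mapsto A''$ lowers it by two. Both maps have norm at most $C\sqrt R$. Applying this chaos by chaos gives $\|A\|^2+\|DA\|^2\le CR\|Dh\|^2$. By \eqref{eq:weight},
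\[
\sum_e\int m_e|A_e|^2\dif\mu\le\sum_e\|A_e\|\,\|m_eA_e\|\le CR\kappa^2 .
\]
We combine this with Lemmas~\ref{lem:avg} and~\ref{lem:loop}, and use $R\ge1/(4\mathsf d)$. For real $f\in\cC$ we find
\begin{equation}\label{eq:dual}
\langle f,h\rangle\le n|\langle\cL f,w\rangle|+C\sqrt{nR}\,\kappa\Bigl(\sqrt{-\langle\cL f,f\rangle}+\|\cL f\|\Bigr).
\end{equation}
By continuity, \eqref{eq:dual} holds for all real $f$ in the domain of $\cL$.

Choose $f=(T^{-1}-\cL)^{-1}h$, and put
\[
\sigma=\langle f,h\rangle=T^{-1}\|f\|^2-\langle\cL f,f\rangle .
\]
Then $\|f\|\le T\|h\|$ and $\|\cL f\|\le2\|h\|$. Since $\Pi w=0$, we also have $|\langle\cL f,w\rangle|=T^{-1}|\langle f,w\rangle|\le\sqrt R\,\|h\|^2$. So \eqref{eq:dual} gives $\sigma\le CnR\kappa^2+C\sqrt{nR}\,\kappa\sqrt\sigma$, and hence $\sigma\le CnR\kappa^2$. Finally,
\[
\int_0^Th(\phi_t)\dif t=f(Z_0)-f(Z_T)+\frac1T\int_0^Tf(Z_t)\dif t+M_T,
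\]
where $M$ is a martingale with $\Ex M_T^2=-2T\langle\cL f,f\rangle\le2T\sigma$. As $\|f\|^2\le T\sigma$, the second moment of the left side is at most $(3+\sqrt2)^2T\sigma$.
\end{proof}

\section{Example: The canonical chain in one dimension}\label{sec:chain}

In this section $\cV=\{1,\dots,n\}$ and $\gamma=0$, and constants depend only on $W$. Under $\mu$, the increments $\eta_e$ are independent with common law $\mu_1\propto e^{-W}$, which is centred and has variance at most one.

We keep track of absolute heights, writing $\phi_t(j)=\phi_0(j)+\ell_t(j)$ with $\ell_t(j)=\int_0^t\one\{I_s=j\}\dif s$. Put $\tau_{j,\ell}=\inf\{t:\ell_t(j)>\ell\}$. For every function $\Xi\ge0$,
\begin{equation}\label{eq:clock}
\int_0^\infty\Xi(t)\dif t=\sum_j\int_0^\infty\Xi(\tau_{j,\ell})\dif\ell .
\end{equation}

\subsection*{A Ray--Knight coupling}
The following lemma is a version of the Ray--Knight description of T\'oth \cite{To} and T\'oth--Vet\H{o} \cite{TV}. We need it uniformly in the initial state. It says that the new profile is in equilibrium wherever it lies well above the old one.

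\begin{lemma}\label{lem:RK}
Fix an initial state, a vertex $j$, and numbers $\ell,u>0$. Then $\tau_{j,\ell}<\infty$ almost surely. The profile $\phi'=\phi_{\tau_{j,\ell}}$ can be coupled with a profile $\phi^\circ$ that has law $\mu$ modulo constants and satisfies $\phi^\circ(j)=\phi'(j)$, in such a way that the following holds with probability at least $1-C_0ne^{-c_0u}$. For every edge $\{p,q\}$, where $p$ is the endpoint closer to $j$,
\begin{equation}\label{eq:RK}
\phi'(p)=\phi^\circ(p)\ge\max\bigl(\phi_0(p),\phi_0(q)\bigr)+u\quad\Longrightarrow\quad\phi'(q)=\phi^\circ(q).
\end{equation}
\end{lemma}

\begin{proof}
To each edge we attach an \emph{edge process}, consisting of the two heights and a current side. It raises the height on the current side at unit speed. It changes side at rate $W'(r)_+$, where $r$ is the height on the current side minus the other height. It starts from the two initial heights, on the side closer to $I_0$.

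The event chain can be assembled from independent edge processes. While $I_t=p$, run the processes of the edges containing $p$, and move across the first edge that changes side. This is consistent, because on the open chain the side of each edge is always its endpoint closer to $I_t$. Each edge process, run forever, spends infinite time on both sides. So if one vertex had finite total local time, then so would its neighbours, and hence all vertices. This is impossible, and thus $\tau_{j,\ell}<\infty$.

Consider the edge $\{p,q\}$. Let $\zeta(y)$ be the height of $q$ minus $y$ at the first moment when its edge process is on side $p$ and $p$ has height $y$. At time $\tau_{j,\ell}$ the edge is on side $p$. By induction on the distance from $j$, almost surely
\[
\phi'(q)=\phi'(p)+\zeta(\phi'(p)),
\]
and $\phi'(p)$ is a function of the edge processes between $j$ and $p$. In particular, $\phi'(p)$ is independent of $\zeta$.

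Let $\chi$ be a random variable with $\Pb(\chi>r)=e^{-W(r)}$ for $r\ge0$. The process $\zeta$ decreases at unit speed, and at rate $W'(-\zeta)_+$ it jumps to an independent copy of $\chi$. It therefore regenerates at its zeros. A cycle has the length of the sum $\chi+\chi'$ of two independent copies, and the stationary law is $\mu_1$. Since $W'$ is increasing, the first zero exceeds $y_0=\max(\phi_0(p),\phi_0(q))$ by an amount stochastically smaller than $\chi+\chi'$, for either initial side.

A regenerative process converges exponentially fast in total variation if its cycle length has a density and its cycle length and delay have exponential moments \cite[Chapters VI--VII]{As}. Hence, for $y\ge y_0+u$, the law of $\zeta(y)$ is within distance $C_0e^{-c_0u}$ of $\mu_1$. The constants do not depend on the initial state.

We now construct the increments of $\phi^\circ$ one at a time, moving away from $j$. If $\phi'(p)\ge y_0+u$, we couple $\zeta(\phi'(p))$ optimally with a variable of law $\mu_1$, conditionally on the previous steps. Otherwise we draw this variable independently. A union bound over the edges finishes the proof.
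\end{proof}

\subsection*{The resolvent estimate}
Lemma~\ref{lem:RK} shows that the chain mixes from flat profiles. From a rough profile it may need arbitrarily long, so a bound in $L^2$ requires a further idea. We show that a trajectory starting from a rough profile is unlikely either given its initial state or given its final state.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:chain}]
Let
\[
u=K\sqrt n,\qquad\varepsilon=K^{-2}+C_0ne^{-c_0u},\qquad S=K^2nu .
\]
We fix $K$ so large that $\varepsilon\le10^{-3}$ for every $n$. Let $F=\{\max\phi-\min\phi\le2u\}$ be the set of flat profiles. Kolmogorov's inequality, applied on both sides of a vertex $j$, gives
\begin{equation}\label{eq:kolmogorov}
\mu(F^c)\le\mu\Bigl(\max_p|\phi(p)-\phi(j)|>u\Bigr)\le K^{-2}.
\end{equation}

Let $f$, $g$ and $\omega$ be as in \eqref{eq:resolvent}, with $\|f\|=1$. It suffices to show that $S\|g\|$ is bounded below by a positive constant, and we may assume $S\|g\|\le1$. Let $\Pb$ be the law of the stationary chain. The process $e^{-\ii\omega t}f(Z_t)-f(Z_0)+\int_0^te^{-\ii\omega s}g(Z_s)\dif s$ is a martingale, whose second moment at time $S$ is $2S\operatorname{Re}\langle g,f\rangle\le2S\|g\|$. By Doob's inequality,
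\begin{equation}\label{eq:doob}
\Theta:=\sup_{t\le S}\bigl||f(Z_t)|-|f(Z_0)|\bigr|\qquad\text{satisfies}\qquad\Ex\Theta^2\le18S\|g\| .
\end{equation}

\smallskip\noindent\emph{Step 1: $f$ is concentrated on flat profiles.} Write $j=I_0$. Let $\Qb$ be the joint law of the stationary chain and the time $t=\tau_{j,\ell}$, where $\ell$ is independent and uniform on $[4u,8u]$. Equivalently,
\[
\Qb=\frac1{4u}\,\one\bigl\{I_t=I_0,\ 4u\le\ell_t(I_0)\le8u\bigr\}\,\dif t\otimes\Pb .
\]
By this formula, the reversal \eqref{eq:reversal} preserves the $\Qb$-law of $t$ and the path up to time $t$. In particular, $Z_t$ has law $\hat\mu$ under $\Qb$.

Put $m=\frac12(\phi_0(j)+\phi_t(j))$, so that $\phi_0(j)+2u\le m\le\phi_t(j)-2u$. Write $[j,p]$ for the segment between $j$ and $p$, and define the events
\begin{align*}
G_+&=\bigl\{|\phi_t(p)-\phi_t(j)|\le u\text{ for every }p\text{ such that }\phi_0\le m\text{ on }[j,p]\bigr\},\\
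G_-&=\bigl\{|\phi_0(p)-\phi_0(j)|\le u\text{ for every }p\text{ such that }\phi_t\ge m\text{ on }[j,p]\bigr\}.
\end{align*}
Suppose that \eqref{eq:RK} holds and that $|\phi^\circ-\phi^\circ(j)|\le u$ everywhere. Then $\phi^\circ\ge m+u$, so $\phi_t=\phi^\circ$ on every segment $[j,p]$ on which $\phi_0\le m$. Thus $G_+$ occurs. Time reversal exchanges $G_+$ and $G_-$. By Lemma~\ref{lem:RK} and \eqref{eq:kolmogorov},
\begin{equation}\label{eq:rare}
\Qb(G_+^c\mid Z_0)\le\varepsilon,\qquad\Qb(G_-^c\mid Z_t)\le\varepsilon .
\end{equation}

We claim that $\phi_0\in F$ on $G_+\cap G_-$. Suppose that $\phi_0<m<\phi_t$ on $[j,p]$, as is the case for $p=j$, and let $q$ be the next vertex. Since $\phi_0(q)\le\phi_t(q)$, we have $\phi_0(q)\le m$ or $\phi_t(q)\ge m$. In the first case, $G_+$ gives $\phi_t(q)>m$, and then $G_-$ gives $\phi_0(q)<m$. The second case is symmetric. By induction, $\phi_t>m$ everywhere. Now $G_-$ implies the claim.

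Using \eqref{eq:rare}, and $|f(Z_0)|^2\le2|f(Z_t)|^2+2\Theta^2$ for $t\le S$, we obtain
\[
\|f\one_{F^c}\|^2\le\Ex_\Qb\bigl[|f(Z_0)|^2;G_+^c\cup G_-^c\bigr]\le3\varepsilon+2\Ex\Theta^2+\Ex_\Qb\bigl[|f(Z_0)|^2;t>S\bigr].
\]
If $t>S$, then $\ell_s(I_0)\le8u$ for all $s\le S$. So the last term is at most
\[
2\Ex\Theta^2+\frac2S\int_0^S\Ex\bigl[|f(Z_s)|^2;\ell_s(I_0)\le8u\bigr]\dif s .
\]
By \eqref{eq:reversal}, the integral equals
\[
\Ex\Bigl[|f(-\phi_0,I_0)|^2\int_0^S\one\{\ell_s(I_s)\le8u\}\dif s\Bigr],
\]
which is at most $8nu$ by \eqref{eq:clock}. Since $16nu/S\le16\varepsilon$, we conclude from \eqref{eq:doob} that
\begin{equation}\label{eq:flat}
\|f\one_{F^c}\|^2\le19\varepsilon+72S\|g\| .
\end{equation}

\smallskip\noindent\emph{Step 2: mixing between flat profiles.} Let $T=5nu$, so that $T\le S$. Fix an initial state $z$ with $\phi_0\in F$. Let $\Xi(t,\phi,j)$ be a function with $|\Xi|\le1$ that vanishes unless $t\in[T,2T]$ and $\phi\in F$. For a profile $\phi$ of absolute heights, put $t(\phi)=\sum_p(\phi(p)-\phi_0(p))$. Then $t(\phi_s)=s$. If $\Xi(t(\phi),\phi,j)\ne0$, then $\Pi\phi-\Pi\phi_0\in[5u,10u]$, and hence
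\begin{equation}\label{eq:thick}
\min\phi\ge\max\phi_0+u,\qquad\phi(j)-\phi_0(j)\le14u .
\end{equation}
By \eqref{eq:clock}, and with $\phi'=\phi_{\tau_{j,\ell}}$,
\[
\int\Ex_z\Xi(t,Z_t)\dif t=\sum_j\int_0^{14u}\Ex_z\Xi\bigl(t(\phi'),\phi',j\bigr)\dif\ell .
\]
If \eqref{eq:RK} holds and one of $\phi'$ and $\phi^\circ$ satisfies \eqref{eq:thick}, then $\phi'=\phi^\circ$ by induction from $j$. Replacing $\phi'$ by $\phi^\circ$ therefore changes the right side by at most $28nu\,\varepsilon\le6T\varepsilon$. For fixed increments of $\phi^\circ$, the time $t(\phi^\circ)$ is an affine function of $\ell$ with slope $n$. So after the replacement, the right side equals $\iint\Xi(t,z')\,\hat\mu(\dif z')\dif t$.

Now let $\nu$ be the signed measure
\[
\nu(\dif z,\dif t,\dif z')=T^{-1}\hat\mu(\dif z)\,\bigl[P_t(z,\dif z')-\hat\mu(\dif z')\bigr]\dif t,
\]
restricted to $t\in[T,2T]$ and to states $z,z'$ with flat profiles. We have just shown that the $z$-marginal of $|\nu|$ is at most $6\varepsilon\hat\mu$. By invariance, its $z'$-marginal is at most $2\hat\mu$. Hence $\int|f(z)f(z')|\dif|\nu|\le\sqrt{12\varepsilon}$ by the Cauchy--Schwarz inequality. As $f$ has mean zero, $|\hat\mu(f\one_F)|^2\le\mu(F^c)\le\varepsilon$. Therefore
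\[
\Bigl|\frac1T\int_T^{2T}e^{-\ii\omega t}\langle P_t(f\one_F),f\one_F\rangle\dif t\Bigr|\le\varepsilon+\sqrt{12\varepsilon}.
\]
On the other hand, $\|e^{-\ii\omega t}P_tf-f\|\le t\|g\|$. Together with \eqref{eq:flat}, this gives
\[
1\le2S\|g\|+2\sqrt{19\varepsilon+72S\|g\|}+\varepsilon+\sqrt{12\varepsilon}.
\]
Since $\varepsilon\le10^{-3}$, it follows that $S\|g\|\ge10^{-3}$. Thus \eqref{eq:resolvent} holds with $\tau=10^3K^3n^{3/2}$.
\end{proof}

\section{Lower bounds for event chains}\label{sec:lower}

The lower bounds use only that a single height can fall behind the mean height at speed at most $1/n$. As $1/\lambda_1\le\operatorname{tr}\Delta^+\le nR$, they are at least as strong, up to a constant, as the general bound for lifts in Remark~\ref{rem:lift}. On boxes of dimension $d\ge2$ they are strictly stronger.

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:general} and~\ref{thm:chain}]
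Let $\gamma\ge0$. Choose $j$ with $|\theta_j|^2=R$, and put $y(\phi)=\Pi\phi-\phi_j=-\theta_j\cdot\eta$. Along every trajectory,
\begin{equation}\label{eq:speed}
y(\phi_t)\le y(\phi_0)+t/n .
\end{equation}
Let $H\colon\R\to[-\frac12,\frac12]$ be Lipschitz. Integration by parts and \eqref{eq:div} give
\[
R\int H'(y)\dif\mu=-\int H(y)\,D^*\theta_j\dif\mu\le\tfrac12\sqrt{\Lambda R}.
\]
Taking $H$ to increase linearly from $-\frac12$ to $\frac12$ on $[-r,0]$, we find $\mu(-r\le y\le0)\le\frac r2\sqrt{\Lambda/R}$.

The function $f=\operatorname{sign}y$ has mean zero and norm one. By stationarity, its sign changes between times $0$ and $t$ with the same probability in either direction. By \eqref{eq:speed},
\[
\langle P_tf,f\rangle=1-4\,\Pb\bigl(y(\phi_0)<0<y(\phi_t)\bigr)\ge1-\frac{2t}n\sqrt{\Lambda/R}.
\]
Hence $\trel\ge\frac12(1-e^{-1})\,n\sqrt{R/\Lambda}\ge\frac3{10}\,n\sqrt{R/\Lambda}$. On the open chain, the resistance between the two ends is $n-1$. Thus $R\ge(n-1)/4$, which gives the lower bound in Theorem~\ref{thm:chain}.
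\end{proof}

\end{document}
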